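\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setenumerate{label={\rm(\alph{*})}}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\bv}{\operatorname{BV}}
\newcommand{\sobo}{\operatorname{W}}
\newcommand{\lebe}{\operatorname{L}}
\newcommand{\hold}{\operatorname{C}}
\newcommand{\locc}{\operatorname{loc}}
\newcommand{\dif}{\,\mathrm{d}}
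\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pv}{pv}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\lin}{Lin}

\begin{document}
\title[Continuity without ellipticity]{Continuity without ellipticity\\ for operators of order $n$ on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35; Secondary: 26D10, 43A45}
\keywords{Canceling operators, Non-elliptic systems, Critical embeddings, Functions of bounded variation, Spectral synthesis.}

\begin{abstract}
Rai\c{t}\u{a} and Skorobogatova showed that, for an elliptic operator $\B$ of order $n$ on $\R^n$, all maps of bounded $\B$-variation are continuous exactly when $\B$ is canceling. We remove the ellipticity assumption. For an arbitrary $\B$, continuity is equivalent to the estimate $\|u\|_{\lebe^\infty}\le c\|\B u\|_{\lebe^1}$ together with the absence of atoms in the measures $\B u$, and the embedding is then strictly continuous. We make this criterion algebraic for all operators in the plane, and for a class of full measure, containing all elliptic operators, in higher dimensions. Cancellation is necessary for continuity if $n\le3$, and is not necessary in any dimension $n\ge4$.
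\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$, let $V\neq\{0\}$ and $W$ be finite dimensional real inner product spaces, and let
\begin{align}\label{eq:B}
\B u=\sum_{|\beta|=n}B_\beta\partial^\beta u,\qquad \B(\xi)=\sum_{|\beta|=n}\xi^\beta B_\beta,\qquad B_\beta\in\lin(V,W),
\end{align}
be an operator of order $n$ on $\R^n$ and its symbol. Bousquet and Van Schaftingen \cite{BVS} established the limiting Sobolev inequality
\begin{align}\label{eq:E}
\|u\|_{\lebe^\infty}\le c\|\B u\|_{\lebe^1}\quad\text{ for }u\in\hold_c^\infty(\R^n,V)
\end{align}
for operators that are \emph{elliptic} and \emph{canceling} \cite{VS}. These conditions say that the sets
\begin{align*}
\Sigma=\{\xi\in\R^n\colon\ker\B(\xi)\ne\{0\}\}\qquad\text{and}\qquad\I=\bigcap_{\xi\ne0}\im\B(\xi),
\end{align*}
respectively, are equal to $\{0\}$. Rai\c{t}\u{a} \cite{R} then showed that, among elliptic operators, \eqref{eq:E} is equivalent to a weak form of cancellation. Continuity is a finer question. Consider
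\begin{align*}
\bv^\B(\R^n)=\{u\in\sobo^{n-1,1}(\R^n,V)\colon\B u\in\mathcal M(\R^n,W)\}
\end{align*}
and its local version. We say that $u_j\to u$ \emph{strictly} if $u_j\to u$ in $\sobo^{n-1,1}$ and $|\B u_j|(\R^n)\to|\B u|(\R^n)$. Rai\c{t}\u{a} and Skorobogatova \cite[Thms.~1.1,~1.2]{RS} proved that, for \emph{elliptic} $\B$, all maps in $\bv^\B_{\locc}(\R^n)$ are continuous if and only if $\B$ is canceling, and that strict convergence then implies uniform convergence.

Later work has kept ellipticity or a constant rank condition. Diening and Gmeineder \cite{DG} obtained oscillation estimates for $\C$-elliptic operators. Estimates modulo the kernel for operators of constant rank are in \cite{Rcr}. Stolyarov \cite{St2,St3} extended the theory to Fourier multipliers, anisotropic homogeneity and Besov--Lorentz norms. On the other hand, Ponce and Van Schaftingen \cite{PVS} had already proved continuity for the non-elliptic operator $\partial_1\cdots\partial_n$, and bilinear estimates for some non-elliptic planar operators appear in \cite{St1}. As observed in \cite[Sec.~1.2]{R}, there has been no systematic approach to the non-elliptic case. Here we treat the continuity problem for all operators \eqref{eq:B}.

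Three examples, all justified below, show what can happen.
\begin{enumerate}
\item On $\R^4$, continuity holds for $\partial_1^4+\partial_2^4+\partial_3^4-\partial_4^4$. It fails for the elliptic operator $\partial_1^4+\partial_2^4+\partial_3^4+\partial_4^4$.
\item On $\R^3$, both $\partial_1^3+\partial_2^3+\partial_3^3$ and $\partial_1\Delta$ are canceling. Continuity holds only for the first.
\item On $\R^4$, there is a system for which continuity holds although it is not canceling.
\end{enumerate}

In general, the role of $\I$ is played by the space
\begin{align*}
\J=\{w\in W\colon\B u=\delta_0w+f\text{ for some }u\in\sobo^{n-1,1}(\R^n,V),\ f\in\lebe^1(\R^n,W)\}.
\end{align*}
We call $\B$ \emph{atomless} if $\J=\{0\}$. We will see that $\J\subset\I$, so canceling operators are atomless.

\begin{theorem}\label{thm:main}
For any operator $\B$ as in \eqref{eq:B}, the following are equivalent:
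\begin{enumerate}
\item All maps in $\bv^\B_{\locc}(\R^n)$ are continuous.
\item $\B$ is atomless and satisfies \eqref{eq:E}.
\item $\bv^\B(\R^n)\subset\hold_0(\R^n,V)$, and strictly convergent sequences converge uniformly.
\end{enumerate}
\end{theorem}

This rests on a statement about individual maps, which locates the discontinuities and measures their size. Let $\osc(u,x)$ be the limit, as $r\downarrow0$, of the essential supremum of $|u(y)-u(z)|$ over $y,z\in B_r(x)$.

\begin{theorem}\label{thm:osc}
Suppose that $\B$ satisfies \eqref{eq:E}. Then, with $c$ depending only on $\B$,
\begin{align}\label{eq:osc}
c^{-1}|\B u(\{x\})|\le\osc(u,x)\le c|\B u(\{x\})|\quad\text{ for }u\in\bv^\B_{\locc}(\R^n),\ x\in\R^n.
\end{align}
If $u_j\to u$ strictly in $\bv^\B(\R^n)$, then $\limsup_j\|u_j-u\|_{\lebe^\infty}\le c\sup_x|\B u(\{x\})|$.
\end{theorem}

Most of the paper is devoted to reading condition (b) of Theorem~\ref{thm:main} from the symbol. Let $\pi_\xi$ be the orthogonal projection onto $(\im\B(\xi))^\perp$. We call $\B$ \emph{transversal} if $\dim W\ge\dim V$ and, for each $\xi\ne0$, the linear map
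\begin{align}\label{eq:transv}
\R^n\to\lin\big(\ker\B(\xi),(\im\B(\xi))^\perp\big),\qquad\eta\mapsto\pi_\xi\,\partial_\eta\B(\xi)|_{\ker\B(\xi)},
\end{align}
is onto. Elliptic operators are trivially transversal. For a single scalar equation, transversality is the condition of real principal type.

\begin{theorem}\label{thm:transv}
Let $\B$ be transversal and suppose that $\Sigma$ contains no hyperplane. Then all maps in $\bv^\B_{\locc}(\R^n)$ are continuous if and only if $\B$ is canceling. If $n\ge3$ and $\dim W\ge\dim V$, the hypotheses hold for Lebesgue-almost every choice of the coefficients $B_\beta$.
\end{theorem}

The case $\Sigma=\{0\}$ is \cite[Thm.~1.1]{RS}. Elliptic operators are not dense when $\dim W\le\dim V+n-2$ (Example~\ref{ex:transv}), and there are none if $n$ and $\dim V=\dim W$ are odd.

For operators that are not transversal, the role of cancellation depends on the dimension.

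\begin{theorem}\label{thm:dim}
\leavevmode
\begin{enumerate}
\item Let $n\in\{2,3\}$ and let $\B$ be arbitrary. Then all maps in $\bv^\B_{\locc}(\R^n)$ are continuous if and only if $\B$ is canceling and satisfies \eqref{eq:E}.
\item For each $n\ge4$ there is an operator $\B$ that is not canceling and for which all maps in $\bv^\B_{\locc}(\R^n)$ are continuous.
\end{enumerate}
\end{theorem}

In the plane we obtain a complete algebraic classification. If $\Sigma\neq\R^n$, put
\begin{align*}
\B^\dagger(\xi)=[\B^*(\xi)\B(\xi)]^{-1}\B^*(\xi)\quad\text{ for }\xi\notin\Sigma,\qquad\qquad\I_0=\bigcap_{\xi\notin\Sigma}\im\B(\xi).
\end{align*}

\begin{theorem}\label{thm:plane}
Let $n=2$. Then \eqref{eq:E} holds if and only if $\Sigma\ne\R^2$, the restriction of $\B^\dagger$ to $\Sp^1$ has at most simple poles, and
\begin{align}\label{eq:pv}
\pv\int_{\Sp^1}\B^\dagger(\xi)w\dif\mathscr H^1(\xi)=0\quad\text{ for all }w\in\I_0.
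\end{align}
All maps in $\bv^\B_{\locc}(\R^2)$ are continuous if and only if, in addition, $\B$ is canceling.
\end{theorem}

We do not obtain an algebraic description, valid for every operator, of \eqref{eq:E} when $n\ge3$ or of $\J$ when $n\geq4$.

We comment on the proofs. As in \cite{RS}, continuity is derived by applying \eqref{eq:E} to a truncation of $u$. In \cite{RS} the resulting commutator is made small by means of the critical Sobolev embeddings, which require ellipticity. We use only that the commutator is integrable, so that it contributes a continuous function, whatever its size. Our proofs of \eqref{eq:E} sum dyadic pieces of a kernel. Fourier-analytic proofs in the elliptic case go back to \cite{St2}, and \eqref{eq:pv} extends the weak cancellation condition of \cite{R}. Principal values are a classical source of fundamental solutions for equations of real principal type; see \cite{Camus}, and \cite{Wagner} for an explicit formula in the case $\partial_1^3+\partial_2^3+\partial_3^3$. We remove the logarithmic term of such kernels with the help of solutions of the adjoint system.

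The threshold in Theorem~\ref{thm:dim} comes from spectral synthesis. Part (b) adapts Schwartz's counterexample on the two-dimensional sphere \cite{Schwartz}. Part (a) requires a quantitative synthesis result for matrices of homogeneous polynomials. Its scalar antecedents are the theorems on circles and on hypersurfaces of constant nullity in \cite{Herz,Muller,Guo}, and its proof uses the angular decomposition of \cite{SSS}.

Section~\ref{sec:prel} contains notation and general criteria for computing $\J$ and proving \eqref{eq:E}. Theorems~\ref{thm:main} and~\ref{thm:osc} are proved in Section~\ref{sec:atomless}, Theorem~\ref{thm:transv} in Section~\ref{sec:transv}, Theorems~\ref{thm:dim}(a) and~\ref{thm:plane} in Section~\ref{sec:low}, and Theorem~\ref{thm:dim}(b) in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}
\subsection{Basic notation}
A map is called continuous if it has a continuous representative, and $\hold_0$ consists of the continuous maps that vanish at infinity. The letters $c$ and $\gamma$ denote positive constants that may change between occurrences, and $\eta_r$ is a standard mollifier. We complexify $V$ and $W$ when needed. If \eqref{eq:E} holds, it extends by density to complex Schwartz maps.

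We write $\hat u(\xi)=\int u(x)\ee^{-\ii x\cdot\xi}\dif x$, so that $\widehat{\B u}=\ii^n\B(\xi)\hat u$, and $\check T$ for the inverse Fourier transform of $T$. The Wiener norm $\|F\|_\A=\|\check F\|_{\lebe^1}$ is submultiplicative. It is invariant under invertible linear changes of variables and under multiplication by $\ee^{\ii x\cdot\xi}$. For $F$ supported in a fixed ball, $\|F\|_\A\le c\|F\|_{\hold^{n+1}}$.

Fix a real radial function $\phi_0\in\hold_c^\infty(B_2(0))$ equal to $1$ on $B_1(0)$, and put
\begin{align*}
\phi(\xi)=\phi_0(\xi/2)-\phi_0(\xi),\qquad\Psi_N(\xi)=\sum_{|j|\le N}\phi(2^{-j}\xi).
\end{align*}
Then $\int_0^\infty\phi(t\xi)\dif t/t=\log2$ for $\xi\neq0$, and $\|\Psi_N\|_\A\le2\|\phi_0\|_\A$. For Schwartz maps $u$, we have $\check\Psi_N\star u\to u$ uniformly.

We will use four classical facts.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F:sub} If $P\not\equiv0$ is a homogeneous polynomial, then for $0<\tau<1$ the part of $\{|P|\le\tau\}$ in a fixed ball, or on $\Sp^{n-1}$, has measure at most $c\tau^\gamma$.
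\item\label{F:loj} If $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $f$ vanishes wherever $g$ does, then $|f|^N\le c|g|$ for some $N$ \cite[Cor.~2.6.7]{BCR}.
\item\label{F:vdc} If $a$ is Lipschitz and supported in a fixed ball, and $h$ is smooth and real with $|\partial^\alpha h|\ge c_0>0$ on that ball for some $\alpha\neq0$, then $|\int\ee^{\ii\lambda h}a|\le c\lambda^{-1/|\alpha|}\|a\|_{\sobo^{1,\infty}}$ for $\lambda\ge1$. The constant is uniform for $h$ bounded in $\hold^{|\alpha|+1}$ \cite[Ch.~VIII, Prop.~5]{Stein}.
\item\label{F:cone} Uniformly for $a$ in a bounded subset of $\hold_c^\infty(\R^{n-1}\setminus\{0\})$, we have $|\int\ee^{\ii(x'\cdot\xi'+x_n|\xi'|)}a(\xi')\dif\xi'|\le c|x|^{-(n-2)/2}$. This is the stationary phase bound for a hypersurface with $n-2$ non-zero principal curvatures \cite[Ch.~VIII]{Stein}.
\end{enumerate}

\subsection{Partial differential operators and atoms}
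If $\rho$ is smooth and bounded with bounded derivatives, and $u\in\bv^\B(\R^n)$, the Leibniz rule gives
\begin{align}\label{eq:leibniz}
\B(\rho u)=\rho\,\B u+f,\qquad\|f\|_{\lebe^1}\le c\|D\rho\|_{\hold^{n-1}}\|u\|_{\sobo^{n-1,1}}.
\end{align}
Likewise, $\rho u\in\bv^\B(\R^n)$ and $f\in\lebe^1$ if $\rho\in\hold_c^\infty$ and $u\in\bv^\B_{\locc}$. Our first lemma explains the word ``atomless''.

\begin{lemma}\label{lem:atoms}
If $u\in\bv^\B_{\locc}(\R^n)$ and $x\in\R^n$, then $\B u(\{x\})\in\J$.
\end{lemma}
\begin{proof}
Let $x=0$ and $w=\B u(\{0\})$. Multiplying $u$ by cut-offs with shrinking supports, we find $u_l\in\sobo^{n-1,1}$, $l\geq1$, with
\begin{align*}
\B u_l=\delta_0w+\nu_l+f_l,\qquad|\nu_l|(\R^n)\le2^{-l},\qquad f_l\in\lebe^1.
\end{align*}
Choose $r_l\downarrow0$ such that $\|u_l\star\eta_r-u_l\|_{\sobo^{n-1,1}}+\|f_l\star\eta_r-f_l\|_{\lebe^1}\le2^{-l}$ for all $r\le r_l$, and put $\psi_l=\eta_{r_{l+1}}-\eta_{r_l}$. Then $v=\sum_lu_l\star\psi_l$ converges in $\sobo^{n-1,1}$, and
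\begin{align*}
\B v=\delta_0w-\eta_{r_1}w+\sum_l(\nu_l+f_l)\star\psi_l.
\end{align*}
The last series converges in $\lebe^1$.
\end{proof}

By an \emph{annihilator} we mean a compactly supported distribution $R$ in the variable $\xi$, with values in the real dual $W^*$, such that $R\,\B(\xi)=0$. Its \emph{mass} is $\langle R,1\rangle\in W^*$.

\begin{lemma}\label{lem:dual}
Let $R$ be an annihilator such that $0\notin\spt R$ and $\check R$ is bounded. Then $\langle R,1\rangle$ vanishes on $\J$. In particular, $\J\subset\I$.
\end{lemma}
\begin{proof}
For $\lambda>0$, the map $h_\lambda=\check R(\lambda\,\cdot)$ is bounded and has compact spectrum, so all its derivatives are bounded. Also $\sum_\beta\partial^\beta h_\lambda B_\beta=0$. If $\B u=\delta_0w+f$ with $u,f\in\lebe^1$, integration by parts gives
\begin{align*}
0=\check R(0)w+\int h_\lambda f\dif x.
\end{align*}
The integral tends to $0$ as $\lambda\to\infty$. Indeed, the $h_\lambda$ are uniformly bounded, and $\int h_\lambda g\dif x=0$ for large $\lambda$ whenever $\hat g\in\hold_c^\infty$; such $g$ are dense in $\lebe^1$. This proves the first claim. For the second, take $R=\ell\delta_\xi$, where $\xi\ne0$ and $\ell\in W^*$ vanishes on $\im\B(\xi)$.
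\end{proof}

To produce elements of $\J$, it suffices to solve $\B(\xi)v=w$ approximately, at polynomial cost.

\begin{definition}\label{def:approx}
A polynomial map $e\colon\R^n\to W$ is \emph{approximable} if there are $b,c>0$ such that, for each $\varepsilon\in(0,1)$, some smooth $V$-valued map $v$ supported in $\spt\phi$ satisfies
\begin{align*}
\|\phi e-\B(\xi)v\|_\A\le c\varepsilon,\qquad\|v\|_\A\le c\varepsilon^{-b}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:approx}
If the constant map $w\in W$ is approximable, then $w\in\J$.
\end{lemma}
\begin{proof}
For $j\ge0$, let $v_j$ correspond to $\varepsilon_j=2^{-(j+1)/(2b)}$, and put $u_j=\ii^{-n}\check v_j(2^j\cdot)$. For $|\alpha|\le n-1$,
\begin{align*}
\|\partial^\alpha u_j\|_{\lebe^1}=2^{j(|\alpha|-n)}\|\xi^\alpha v_j\|_\A\le c2^{-j/2}.
\end{align*}
Hence $u=\sum_ju_j\in\sobo^{n-1,1}$. Moreover $\widehat{\B u_j}=\phi(2^{-j}\cdot)w+\hat f_j$ with $\|f_j\|_{\lebe^1}\le c\varepsilon_j$. Therefore $\B u=\delta_0w-\check\phi_0w+\sum_jf_j$, and we take real parts.
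\end{proof}

\subsection{Kernels and boundedness}
We call a compactly supported distribution $T$ \emph{tame} if
\begin{align*}
\sup_{|x|\ge1}\ \sum_{j\ge0}|\check T(2^jx)|<\infty.
\end{align*}
Tame distributions form a vector space, which contains every compactly supported $T$ with $\check T(x)=O(|x|^{-\gamma})$. Since $\check T$ is smooth, tameness implies that
\begin{align}\label{eq:sum}
\sum_{j\in\mathbb Z\colon2^j|x|<1}|\check T(2^jx)-\check T(0)|+\sum_{j\in\mathbb Z\colon2^j|x|\ge1}|\check T(2^jx)|\le c\quad\text{ for all }x\ne0.
\end{align}
Let $\T\subset W$ be the common kernel of the masses of all tame annihilators. If $\Sigma\ne\R^n$, then
\begin{align}\label{eq:TI0}
\T\subset\I_0.
\end{align}
Indeed, $a\,\ell(\id-\B(\xi)\B^\dagger(\xi))$ is a tame annihilator for all $a\in\hold_c^\infty(\R^n\setminus\Sigma)$ and $\ell\in W^*$, so each $w\in\T$ satisfies $w=\B(\xi)\B^\dagger(\xi)w$ off $\Sigma$.

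A \emph{tame inverse} of $\B$ is a tame $\lin(W,V)$-valued distribution $T$ with $T\,\B(\xi)=\phi\id$.

\begin{proposition}\label{prop:kernel}
Let $T$ be a tame inverse of $\B$.
\begin{enumerate}
\item If $\langle T,1\rangle$ vanishes on $\T$, then \eqref{eq:E} holds.
\item Suppose that $\Sigma$ lies in a finite union of linear hyperplanes and that $T=\phi\B^\dagger$ off $\Sigma$. Then \eqref{eq:E} holds if and only if $\langle T,1\rangle$ vanishes on $\I_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Each row of $\langle T,1\rangle$ vanishes on $\T$, so it is the mass of a tame annihilator. After subtracting these annihilators from the rows of $T$, we may assume that $\check T(0)=0$. By \eqref{eq:sum}, the kernels $K_N=\sum_{|j|\le N}\check T(2^j\cdot)$ are uniformly bounded. By homogeneity of the symbol, $K_N\star\B u=\ii^n\check\Psi_N\star u$. Letting $N\to\infty$ gives \eqref{eq:E}.

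(b) Sufficiency follows from (a) and \eqref{eq:TI0}. Conversely, assume \eqref{eq:E}. The Hahn--Banach theorem gives $K\in\lebe^\infty(\R^n,\lin(W,V))$ with $u=K\star\B u$ for all test maps $u$, that is, $\ii^n\hat K\,\B(\xi)=\id$. Let $w\in\I_0$. Off $\Sigma$ we have $w=\B(\xi)\B^\dagger(\xi)w$, and hence $\ii^n\hat Kw=\B^\dagger w$. Put
\begin{align*}
U(x)=\sum_{j\ge0}\check T(2^jx)w+\sum_{j<0}\big(\check T(2^jx)-\check T(0)\big)w.
\end{align*}
By \eqref{eq:sum}, the partial sums are dominated by $c(1+|\log|x||)$, and
\begin{align*}
U(x)=-\log_2|x|\,\check T(0)w+O(1)\quad\text{ on }\R^n\setminus\{0\}.
\end{align*}
In particular the series converges as a tempered distribution, and $\hat U=\B^\dagger w$ off $\Sigma$. Thus the Fourier transform of $G=U-\ii^nKw$ is supported in $\Sigma\subset\bigcup_l\nu_l^\perp$. We choose the signs of the finitely many normals $\nu_l$ so that they lie in an open half-space. As $\hat G$ has finite order, $\prod_l(\ee^{\ii\nu_l\cdot\xi}-1)^N\hat G=0$ for large $N$ \cite[Thm.~2.3.3]{Hor}. This expresses $G$ as a finite linear combination of translates $G(\cdot+y)$ with $y\ne0$. These are essentially bounded near $0$. Hence so is $G$, which forces $\check T(0)w=0$.
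\end{proof}

We record two sources of tame distributions.

\begin{lemma}\label{lem:Lp}
If $\Sigma\ne\R^n$ and $\phi\B^\dagger\in\lebe^p$ for some $p>1$, then $\phi\B^\dagger$ is a tame inverse of $\B$.
\end{lemma}
\begin{proof}
Let $T=\phi\B^\dagger$ and $P(\xi)=\det\B^*(\xi)\B(\xi)$, and let $\chi\in\hold_c^\infty(\R)$ equal $1$ near $0$. By H\"older's inequality and \ref{F:sub}, $\|\chi(P/\tau)T\|_{\lebe^1}\le c\tau^\gamma$ for $0<\tau<1$. Since $P\B^\dagger$ is a polynomial, $(1-\chi(P/\tau))T$ is smooth with gradient at most $c\tau^{-2}$. Hence $|\check T(x)|\le c(\tau^\gamma+\tau^{-2}|x|^{-1})$, and we choose $\tau=|x|^{-1/3}$.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $M$ be a real-analytic manifold with a smooth density, let $O\subset\R\times M$ be open, and let $\Phi=\Phi(s,y)\colon O\to\R^n$ be real-analytic. Suppose that $\Phi$ maps no non-empty relatively open subset of $O$, or of $O\cap\{s=0\}$, into an affine hyperplane. If $a$ is Lipschitz with compact support in $O$, then the distributions
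\begin{align*}
\varphi\mapsto\int\varphi(\Phi(0,y))\,a(0,y)\dif y,\qquad\varphi\mapsto\pv\iint\varphi(\Phi(s,y))\,a(s,y)\dif y\frac{\dif s}s
\end{align*}
are tame.
\end{lemma}
\begin{proof}
Let $|x|\ge2$ and $I(s,x)=\int\ee^{\ii x\cdot\Phi(s,y)}a(s,y)\dif y$. By analyticity, for each $\theta\in\Sp^{n-1}$ and $(0,y)\in O$, some $y$-derivative of $\theta\cdot\Phi$ of positive order is non-zero at $(0,y)$. Compactness, a partition of unity and \ref{F:vdc} yield $s_0,\gamma>0$ such that $|I(s,x)|\le c|x|^{-\gamma}$ for $|s|\le s_0$. This settles the first distribution.

For the second, let $\chi\in\hold_c^\infty((-s_0,s_0))$ be even and equal to $1$ near $0$. Since $|I(s,x)-I(-s,x)|\le c|x||s|$, we have
\begin{align}\label{eq:log}
\Big|\pv\int\chi(s)I(s,x)\frac{\dif s}s\Big|\le c\int_0^{s_0}\min\Big\{|x|,\frac{|x|^{-\gamma}}s\Big\}\dif s\le c|x|^{-\gamma}\log|x|.
\end{align}
The remaining part has the Lipschitz amplitude $(1-\chi(s))a/s$. It has power decay by \ref{F:vdc}, applied in the same way in the variables $(s,y)$.
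\end{proof}

\section{Atomless operators}\label{sec:atomless}
We start with the necessity of the two conditions in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:nec}
For every $\B$, the first inequality in \eqref{eq:osc} holds. If all maps in $\bv^\B_{\locc}(\R^n)$ are continuous, then $\B$ is atomless and satisfies \eqref{eq:E}.
\end{proposition}
\begin{proof}
Let $\rho\in\hold_c^\infty(B_1(0))$ with $\rho(0)=1$, and let $(u)_{x,r}$ be the average of $u$ over $B_r(x)$. Integrating by parts $n$ times,
\begin{align*}
\Big|\int\rho\Big(\frac{y-x}r\Big)\dif\B u(y)\Big|\le cr^{-n}\int_{B_r(x)}|u-(u)_{x,r}|\dif y.
\end{align*}
Letting $r\downarrow0$ gives $|\B u(\{x\})|\le c\osc(u,x)$. So continuity of all maps implies $\J=\{0\}$.

Next, the maps in $\bv^\B(\R^n)$ supported in the closed unit ball form a Banach space. If they are all bounded, the closed graph theorem gives $\|u\|_{\lebe^\infty}\le c(|\B u|(\R^n)+\|u\|_{\sobo^{n-1,1}})$ on this space. Apply this to $u(\lambda\,\cdot)$, where $u\in\hold_c^\infty$ and $\lambda\to\infty$. The last term tends to $0$ and the other two do not depend on $\lambda$, so \eqref{eq:E} follows.
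\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
By mollification, the estimate $\|u\|_{\lebe^\infty}\le c|\B u|(\R^n)$ holds for compactly supported $u\in\bv^\B(\R^n)$. It extends to all of $\bv^\B(\R^n)$ by \eqref{eq:leibniz} with $\rho=\phi_0(\cdot/\lambda)$ and $\lambda\to\infty$. Using \eqref{eq:leibniz} again, we obtain, for smooth $0\le\rho\le1$ with bounded derivatives,
\begin{align}\label{eq:local}
\|\rho u\|_{\lebe^\infty}\le c|\B u|(\spt\rho)+c\|D\rho\|_{\hold^{n-1}}\|u\|_{\sobo^{n-1,1}}.
\end{align}

Now let $u\in\bv^\B_{\locc}$. Fix $r>0$ and $\rho\in\hold_c^\infty(B_r(x),[0,1])$ equal to $1$ near $x$. Put $v=\rho u$, so that $\B v=\rho\,\B u+f$ with $f\in\lebe^1$. As $v\star\eta_\varepsilon$ is continuous,
\begin{align*}
\osc(u,x)\le2\|v-v\star\eta_\varepsilon\|_{\lebe^\infty}\le c|\B u|(B_r(x))+c\|f-f\star\eta_\varepsilon\|_{\lebe^1}.
\end{align*}
We let first $\varepsilon\downarrow0$ and then $r\downarrow0$. Together with Proposition~\ref{prop:nec}, this proves \eqref{eq:osc}.

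Finally, let $u_j\to u$ strictly. Lower semicontinuity of the variation on open sets and convergence of the total masses give $\limsup_j|\B u_j|(F)\le|\B u|(F)$ for every closed set $F$. Let $m>\sup_x|\B u(\{x\})|$. There are finitely many cut-offs $\rho_i$ as in \eqref{eq:local} such that the sets $\{\rho_i=1\}$ cover $\R^n$ and $|\B u|(\spt\rho_i)\le m$: take one supported outside a large ball and the others supported in small balls. Applying \eqref{eq:local} to $u_j-u$ gives $\limsup_j\|\rho_i(u_j-u)\|_{\lebe^\infty}\le2cm$ for each $i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:nec} shows that (a) implies (b), and (c) implies (a) by truncation. Assume (b) and let $u\in\bv^\B(\R^n)$. By Lemma~\ref{lem:atoms}, $\B u$ has no atoms, so $\osc(u,x)=0$ for every $x$. Hence $\lim_{r\downarrow0}(u)_{x,r}$ exists everywhere and defines a continuous representative. It vanishes at infinity by \eqref{eq:local} with $\rho=1-\phi_0(\cdot/\lambda)$ and $\lambda\to\infty$. Uniform convergence of strictly convergent sequences follows from Theorem~\ref{thm:osc}.
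\end{proof}

For instance, $\partial_1\cdots\partial_n$ satisfies \eqref{eq:E} by integration in each variable, and it is canceling because its symbol has non-trivial zeros. This gives another proof of the continuity of $\bv^\B_{\locc}$-maps for the operator studied in \cite{PVS}.

\section{Transversal operators}\label{sec:transv}
Let $\B$ be transversal and put $\kappa=\dim W-\dim V$. We first bring the symbol to a normal form. Let $0\ne\xi_0\in\Sigma$ and $r=\dim\ker\B(\xi_0)$. Write $\B(\xi)$ in blocks $B_{ij}(\xi)$ according to the splittings
\begin{align*}
V=(\ker\B(\xi_0))^\perp\oplus\ker\B(\xi_0),\qquad W=\im\B(\xi_0)\oplus(\im\B(\xi_0))^\perp.
\end{align*}
At $\xi_0$, the block $B_{11}$ is invertible and the others vanish. Block elimination gives, near $\xi_0$,
\begin{align}\label{eq:normal}
\B(\xi)=E_1(\xi)\begin{pmatrix}\id&0\\0&S(\xi)\end{pmatrix}E_2(\xi),\qquad S=B_{22}-B_{21}B_{11}^{-1}B_{12}\in\R^{(r+\kappa)\times r},
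\end{align}
with $E_1,E_2$ analytic and invertible. The differential of $S$ at $\xi_0$ is the surjection \eqref{eq:transv}. We may therefore complete the entries of $S$ to analytic coordinates $(S,z)$ centered at $\xi_0$. In particular, $\Sigma\ne\R^n$.

For $w\in W$, we split $E_1^{-1}w=(w',w'')$ according to \eqref{eq:normal}. Then $w\in\im\B(\xi)$ if and only if $w''(S,z)\in\im S$.

\begin{proposition}\label{prop:transv_nec}
If $\B$ is transversal, then $\J=\I$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:dual}, we need only show that each $w\in\I$ lies in $\J$. It suffices to find a smooth solution $v$ of $\B(\xi)v(\xi)=w$ near each $\xi_0\ne0$. A partition of unity then solves $\B(\xi)v=\phi w$ exactly, and Lemma~\ref{lem:approx} applies. Off $\Sigma$ we take $v=\B^\dagger w$.

Let $\xi_0\in\Sigma$, and let $S_1$ and $w_1''$ consist of the first $r$ rows of $S$ and $w''$. As $w_1''\in\im S_1$ at each point, the analytic map $F=\adj(S_1)w_1''$ vanishes at the real points where $\det S_1=0$. Its holomorphic extension also vanishes at the nearby complex points where $\det S_1=0$. Indeed, every small singular complex matrix is a product $XY$ of small matrices of sizes $r\times(r-1)$ and $(r-1)\times r$. After the substitution $S_1=XY$, the map $F$ vanishes for all real values of the variables, hence identically.

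The gradient of $\det S_1$ is non-zero on its zero set outside a subvariety of codimension at least two. Hence $y=F/\det S_1$ extends holomorphically. Where $\det S_1\ne0$, the equation $S\tilde y=w''$ is solvable, and its first $r$ rows force $\tilde y=y$. By continuity $Sy=w''$ throughout, and we take $v=E_2^{-1}(w',y)$.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $\B$ be transversal. If $w\in\im\B(\xi)$ for all $\xi\ne0$ at which $\B(\xi)$ has rank $\min\{\dim V,\dim W-1\}$, then $w\in\I$.
\end{lemma}
\begin{proof}
Off $\Sigma$, either the hypothesis applies or $\B(\xi)$ is onto. Let $0\ne\xi_0\in\Sigma$, and let $S_0\in\R^{(r+\kappa)\times r}$ have rank $\min\{r,r+\kappa-1\}$. By hypothesis, $w''(tS_0,0)\in\im S_0$ for small $t\ne0$. Hence $w''(0,0)\in\im S_0$. The spaces $\im S_0$ are all the subspaces of $\R^{r+\kappa}$ of a fixed dimension less than $r+\kappa$. So $w''(0,0)=0$, which means that $w\in\im\B(\xi_0)$.
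\end{proof}

\begin{proposition}\label{prop:transv_suff}
If $\B$ is transversal and canceling and $\Sigma$ contains no hyperplane, then \eqref{eq:E} holds.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:kernel}(a), it suffices to show that $\T=\{0\}$ and that there is a tame inverse.

Suppose first that $\kappa\ge1$. By \eqref{eq:TI0} and Lemma~\ref{lem:strata}, $\T\subset\I_0=\I=\{0\}$. The operator norm of $\B^\dagger(\xi)$ is the reciprocal of the least singular value of $\B(\xi)$. So \eqref{eq:normal} gives $|\B^\dagger|\le c(1+|S^\dagger|)$, where $S^\dagger=(S^*S)^{-1}S^*$. The norm of the $i$-th row of $S^\dagger$ is the reciprocal of the distance from the $i$-th column of $S$ to the span of the other columns. This span has codimension $\kappa+1\ge2$. Integrating first in the $i$-th column, we see that $S^\dagger\in\lebe^p_{\locc}$ for $p<2$. Thus Lemma~\ref{lem:Lp} provides a tame inverse.

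Now let $\kappa=0$. Then $\Sigma$ contains no open piece of an affine hyperplane. Otherwise the polynomial $\det\B(\xi)$ would vanish on that entire hyperplane and, by homogeneity and continuity, on the parallel linear one.

Near a point $\xi_0\neq0$ with $r=1$, the set $\Sigma$ is the analytic hypersurface $\{S=0\}$. On it, the last row $\ell(\xi)$ of $E_1(\xi)^{-1}$ has kernel $\im\B(\xi)$. For each test function $a$ supported near $\xi_0$, the distribution $a\,\ell\,\delta(S)$ is an annihilator, and it is tame by Lemma~\ref{lem:osc}. As $a$ is arbitrary, $\T\subset\im\B(\xi_0)$. By Lemma~\ref{lem:strata}, $\T\subset\I=\{0\}$.

To construct a tame inverse, we define a principal value of $S^{-1}$ on $\R^{r\times r}$ for every $r$. We use the singular value decomposition with signs,
\begin{align}\label{eq:svd}
S=P\diag(s)Q,\qquad P,Q\in\mathrm O(r),\quad s\in\R^r.
\end{align}
The Jacobian of this map is a constant multiple of the locally Lipschitz function $J(s)=\prod_{i<j}|s_i^2-s_j^2|$, and almost all matrices have the same finite number of preimages. Thus $\dif S$ is the image of $c_rJ(s)\dif s\dif P\dif Q$ for some $c_r>0$. With $e_i$ the standard basis of $\R^r$, set
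\begin{align*}
\langle\pv S^{-1},\varphi\rangle=c_r\sum_{i=1}^r\pv\iiint\varphi(P\diag(s)Q)\,\frac{Q^*e_ie_i^*P^*}{s_i}\,J(s)\dif s\dif P\dif Q.
\end{align*}
Since $Q^*e_ie_i^*P^*S=s_iQ^*e_ie_i^*Q$, we have $(\pv S^{-1})S=\id$.

Split $\phi$ into finitely many smooth pieces $\zeta$, each supported off $\Sigma$ or in a chart as in \eqref{eq:normal}. Define, respectively,
\begin{align*}
T_\zeta=\zeta\,\B(\xi)^{-1}\qquad\text{or}\qquad T_\zeta=\zeta E_2^{-1}\begin{pmatrix}\id&0\\0&\pv S^{-1}\end{pmatrix}E_1^{-1}.
\end{align*}
The sum $T$ of the $T_\zeta$ satisfies $T\,\B(\xi)=\phi\id$. Up to test functions, its entries are finite sums of distributions of the second type in Lemma~\ref{lem:osc}. The phase map is $\Phi=\xi(P\diag(s)Q,z)$, and one of the $s_i$ is the distinguished variable.

It remains to check the hypothesis of that lemma. Every non-empty open subset of the parameter space, or of $\{s_i=0\}$, contains a point where $J(s)\ne0$. Near such a point $\Phi$ is a diffeomorphism. The image of the subset therefore contains an open set in the first case, and a hypersurface lying in $\Sigma$ in the second. Neither lies in an affine hyperplane. Hence $T$ is tame.
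\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transv}]
The equivalence follows from Theorem~\ref{thm:main} and Propositions~\ref{prop:transv_nec} and~\ref{prop:transv_suff}.

Surjectivity of \eqref{eq:transv} says that the symbol, restricted to $\R^n\setminus\{0\}$, is transverse to each manifold of matrices of fixed rank. For $\xi\ne0$, the linear map $(B_\beta)_\beta\mapsto\B(\xi)$ is onto. By the parametric transversality theorem \cite[Ch.~2, \S3]{GP}, almost every $\B$ is transversal.

Let $n\ge3$. A fixed hyperplane $H$ contains $n+1$ pairwise independent vectors in a common plane. By interpolation of binary forms of degree $n$, the values of the symbol at these vectors can be prescribed arbitrarily. If $H\subset\Sigma$, each of these values lies in the proper subvariety of non-injective matrices. So the operators with $H\subset\Sigma$ form an algebraic set of codimension at least $n+1$. Hyperplanes depend on $n-1$ parameters, so the union of these sets is semialgebraic of positive codimension, hence null.
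\end{proof}

\begin{example}\label{ex:transv}
\normalfont
(a) Let $n\ge3$ and $\B(\xi)=\xi_1^n\pm\dots\pm\xi_n^n$. The gradient of this polynomial has no zero in $\C^n\setminus\{0\}$. Hence $\B$ is transversal and its symbol is irreducible, so $\Sigma$ contains no hyperplane. A single scalar equation is canceling exactly when its symbol has a non-trivial real zero. So continuity holds if and only if $\B$ is \emph{not} elliptic.

(b) The hypothesis on hyperplanes cannot be dropped. The operator $\partial_1\Delta$ on $\R^3$ is transversal and canceling. Testing \eqref{eq:E} with $a(\varepsilon x_1)b(x_2,x_3)$ and letting $\varepsilon\downarrow0$ would give the false estimate $\|b\|_{\lebe^\infty}\le c\|\Delta b\|_{\lebe^1}$ on $\R^2$.

(c) Let $0\le\kappa\le n-2$, and consider the block diagonal symbol whose blocks are $\xi_n^n\id$ and the column $\xi_n^{n-1}(\xi_1,\dots,\xi_{\kappa+1})^*$. The map $S$ in \eqref{eq:normal} vanishes at $(0,\dots,0,1)$ with surjective differential. Such a zero survives perturbation, so all nearby operators are non-elliptic.
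\end{example}

\section{Operators in two and three dimensions}\label{sec:low}
We now show that $\J=\I$ for every operator when $n\le3$. The dimension enters through the following estimate.

\begin{lemma}\label{lem:caps}
Let $e\colon\R^n\to W$ be a non-zero homogeneous polynomial map of degree $m$. Let $t(\xi)=|\xi|^{1-m}e(\xi)$ and $\chi\in\hold_c^\infty(W)$. Then there is $\gamma>0$ such that
\begin{align*}
\|\phi\,e\,\chi(t/\tau)\|_\A\le c\,\tau^{\gamma+(3-n)/2}\quad\text{ for }0<\tau<1.
\end{align*}
\end{lemma}
\begin{proof}
With $g(\sigma)=\sigma\chi(\sigma)$, we have $\phi e\chi(t/\tau)=\tau\phi|\xi|^{m-1}g(t/\tau)$. Take a maximal $\sqrt\tau$-separated set $\{\omega_\nu\}\subset\Sp^{n-1}$. Let $\zeta_\nu$ be a $0$-homogeneous partition of unity subordinate to the caps of radius $2\sqrt\tau$ about these points, with $|\partial^\alpha\zeta_\nu|\le c_\alpha\tau^{-|\alpha|/2}$ on the sphere. We claim that
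\begin{align}\label{eq:cap}
\|\zeta_\nu\,\phi\,|\xi|^{m-1}g(t/\tau)\|_\A\le c\quad\text{ uniformly in }\nu\text{ and }\tau.
\end{align}
Rotate so that $\omega_\nu=(0,\dots,0,1)$, and substitute $\xi=(\sqrt\tau y',y_n)$. Then $\zeta_\nu\phi|\xi|^{m-1}$ becomes a function $a(y)$ supported in $\{|y'|\le c,\ c^{-1}\le y_n\le c\}$, with uniformly bounded derivatives of each order. (We may assume that $\tau$ is small.) As $t$ is $1$-homogeneous, $t(\xi)=y_nt(\sqrt\tau y'/y_n,1)$. By Taylor's formula, $t(\xi)/\tau=L(y)+h(y)$, where $L$ is linear and $h$ is uniformly bounded in every $\hold^k$-norm on the above set. Fourier inversion on $W$ gives
\begin{align*}
\|a\,g(L+h)\|_\A\le c\int_W|\hat g(\sigma)|\,\|a\,\ee^{\ii\sigma\cdot h}\ee^{\ii\sigma\cdot L}\|_\A\dif\sigma\le c\int_W|\hat g(\sigma)|(1+|\sigma|)^{n+1}\dif\sigma,
\end{align*}
because the factor $\ee^{\ii\sigma\cdot L}$ does not affect the norm. This proves \eqref{eq:cap}.

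A cap contributes only if it meets $\{|e|\le c\tau\}$, and then it lies in $\{|e|\le c\sqrt\tau\}$. By \ref{F:sub} and bounded overlap, there are at most $c\tau^{\gamma-(n-1)/2}$ such caps. Summing \eqref{eq:cap} over them and multiplying by $\tau$ proves the lemma.
\end{proof}

Approximable maps (Definition~\ref{def:approx}) form a module over the polynomials, since each polynomial agrees on $\spt\phi$ with a function of finite Wiener norm. This module contains $\B(\xi)v(\xi)$ for every polynomial map $v$.

\begin{lemma}\label{lem:divide}
Let $n\le3$, let $p$ be a real polynomial, and let $e\colon\R^n\to W$ be a homogeneous polynomial map that vanishes at each zero of $p$ in $\R^n\setminus\{0\}$. If $pe$ is approximable, then so is $e$.
\end{lemma}
\begin{proof}
We may assume that $e\not\equiv0$. Let $t$ be as in Lemma~\ref{lem:caps}. Let $\chi\in\hold_c^\infty(W)$ equal $1$ on the unit ball, and let $\tilde\phi\in\hold_c^\infty(\R^n\setminus\{0\})$ equal $1$ on $\spt\phi$. By \ref{F:loj}, $|t|^N\le c|p|$ on an annulus containing $\spt\tilde\phi$. Hence the function
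\begin{align*}
\mu_\tau=\tilde\phi\,\frac{1-\chi(t/\tau)}p,
\end{align*}
understood as $0$ where $|t|<\tau$, is smooth. It satisfies $\|\mu_\tau\|_\A\le c\|\mu_\tau\|_{\hold^{n+1}}\le c\tau^{-M}$ for some $M>0$. Let $v$ be given by the approximability of $pe$ with $\varepsilon=\tau^{M+1}$. Then
\begin{align*}
\phi e-\B(\xi)(\mu_\tau v)=\phi e\chi(t/\tau)+\mu_\tau\big(\phi pe-\B(\xi)v\big).
\end{align*}
By Lemma~\ref{lem:caps} and $n\le3$, the right-hand side has Wiener norm at most $c(\tau^\gamma+\tau)$. Also $\|\mu_\tau v\|_\A\le c\tau^{-M-(M+1)b}$. Both bounds are powers of $\tau$, so $e$ is approximable.
\end{proof}

\begin{proposition}\label{prop:low}
If $n\le3$, then $\J=\I$ for every operator $\B$.
\end{proposition}
\begin{proof}
Let $w\in\I$. Fix bases, let $d_r(\xi)$ be the sum of the squares of the $r\times r$ minors of $\B(\xi)$, and let $d_0=1$. We show by downward induction on $r$ that $d_rw$ is approximable. The case $r=0$ and Lemmas~\ref{lem:dual} and~\ref{lem:approx} then give the claim.

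For large $r$ we have $d_r=0$. Suppose that $d_{r+1}w$ is approximable. For sets $I$ of $r$ rows and $J$ of $r$ columns, let $M_{IJ}$ be the corresponding submatrix of $\B(\xi)$. Let $y_{IJ}\in V$ be the vector $\adj(M_{IJ})w_I$, placed in the coordinates $J$. The $i$-th component of
\begin{align*}
e_{IJ}=(\det M_{IJ})w-\B(\xi)y_{IJ}
\end{align*}
is the determinant obtained by bordering $M_{IJ}$ with the $i$-th row and the last column of the augmented matrix $(\B(\xi)\,|\,w)$. If $\xi\ne0$ and $d_{r+1}(\xi)=0$, this augmented matrix has rank at most $r$, because $w\in\im\B(\xi)$. So $e_{IJ}(\xi)=0$. It follows that the homogeneous polynomial map
\begin{align*}
e=\sum_{I,J}(\det M_{IJ})e_{IJ}=d_rw-\B(\xi)v_r,\qquad v_r=\sum_{I,J}(\det M_{IJ})y_{IJ},
\end{align*}
vanishes at the non-trivial zeros of $d_{r+1}$. For $r=0$ the same holds with $e=w$ and $v_0=0$. Now $d_{r+1}e=d_r(d_{r+1}w)-\B(\xi)(d_{r+1}v_r)$ is approximable. By Lemma~\ref{lem:divide}, so is $e$, and hence so is $d_rw$.
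\end{proof}

Theorem~\ref{thm:dim}(a) follows from Proposition~\ref{prop:low} and Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By Theorem~\ref{thm:dim}(a), only the characterization of \eqref{eq:E} needs proof.

Assume \eqref{eq:E}. If $\Sigma=\R^2$, linear algebra over the rational functions gives a non-zero homogeneous polynomial map $v$ with $\B(\xi)v(\xi)=0$. Then $\B(v(\partial)\varphi)=0$ for all test functions $\varphi$, contradicting \eqref{eq:E}. So $\Sigma$ is $\{0\}$ or a finite union of lines.

Suppose that $\B^\dagger$ has a pole of order $m\ge2$. After a rotation, it is the pole of $\B^\dagger(s,1)$ at $s=0$. Choose $w$ so that the analytic map $v(s)=s^m\B^\dagger(s,1)w$ has $v(0)\ne0$. The orthogonal projection $\Pi(s)=\B(s,1)\B^\dagger(s,1)$ is rational and bounded, hence analytic, and $\B(s,1)v(s)=s^m\Pi(s)w$. For small $\varepsilon$, define
\begin{align*}
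\hat u_\varepsilon(\xi)=\zeta(\xi_1/\varepsilon)\,\zeta(\xi_2)\,v(\xi_1/\xi_2),\qquad\text{where }\zeta\in\hold_c^\infty((1,2)),\quad\textstyle\int\zeta=1.
\end{align*}
Then $u_\varepsilon(0)/\varepsilon\to(2\pi)^{-2}v(0)$. The substitution $\xi_1=\varepsilon y$ shows that $\|\B u_\varepsilon\|_{\lebe^1}=\|\B(\xi)\hat u_\varepsilon\|_\A\le c\varepsilon^m$. This again contradicts \eqref{eq:E}.

It remains to show that \eqref{eq:E} is equivalent to \eqref{eq:pv} when $\Sigma\ne\R^2$ and the poles are simple. For each line $\R\omega_l\subset\Sigma$, with $|\omega_l|=1$, use orthonormal coordinates $\xi=s_l\omega_l^\perp+t_l\omega_l$. By homogeneity, there is a constant matrix $C_l$ such that $\B^\dagger-C_l/(s_lt_l)$ is smooth near $\R\omega_l\setminus\{0\}$. Thus $T=\phi\pv\B^\dagger$ is well defined, and $T\,\B(\xi)=\phi\id$. If $\chi\in\hold_c^\infty(\R)$ equals $1$ near $0$, then
\begin{align*}
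T-\sum_lC_l\,\pv\frac{\chi(s_l)}{s_l}\cdot\frac{\phi(t_l\omega_l)}{t_l}\in\hold_c^\infty.
\end{align*}
The Fourier transform of $\pv\chi(s)/s$ is bounded. So the inverse Fourier transform of the $l$-th summand is bounded by $c|h(x\cdot\omega_l)|$, where $h$ is an odd Schwartz function. Since $\sup_t\sum_{j\in\mathbb Z}|h(2^jt)|<\infty$, the distribution $T$ is tame. In polar coordinates, $\langle T,1\rangle=\log2\cdot\pv\int_{\Sp^1}\B^\dagger\dif\mathscr H^1$. We conclude by Proposition~\ref{prop:kernel}(b).
\end{proof}

Condition \eqref{eq:pv} does not follow from cancellation. The operator $\partial_1(\partial_1+\ii\partial_2)$, with $V=W=\C$, is canceling and has simple poles, but the integral in \eqref{eq:pv} equals $2\pi w$ and $\I_0=W$.

\section{Non-canceling operators}\label{sec:ex}
Let $n\ge4$ and $q(\xi)=\xi_n^2-|\xi'|^2$. Let $\D=\D(\xi)$ be a real $N\times N$ matrix that depends linearly on $\xi$ and is invertible for $\xi\ne0$, for instance a Clifford multiplication. If $n=4$, we take $N=4$ and let $\D(\xi)$ be left multiplication by the quaternion $\xi_4+\xi_1\mathbf i+\xi_2\mathbf j+\xi_3\mathbf k$. With $V=W=\R^N\times\R^N$, define
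\begin{align}\label{eq:example}
\B(\xi)=\begin{pmatrix}\D^n&0\\q|\xi|^2\D^{n-4}&q^2\D^{n-4}\end{pmatrix}.
\end{align}
This matrix is invertible where $q\ne0$, and its image is $\R^N\times\{0\}$ at the other points $\xi\neq0$. Hence $\I=\R^N\times\{0\}$, and $\B$ is not canceling.

On $\R^n\setminus\{0\}$, where $q$ is a submersion, consider the pullbacks $\delta(q)$, $\delta'(q)$, $\pv q^{-1}$ and the finite part $\pf q^{-2}$. They satisfy
\begin{align*}
q\delta(q)=0,\qquad q\delta'(q)=-\delta(q),\qquad q\pv q^{-1}=1,\qquad q\pf q^{-2}=\pv q^{-1}.
\end{align*}

\begin{lemma}\label{lem:cone}
For $a\in\hold_c^\infty(\R^n\setminus\{0\})$ and $|x|\ge2$,
\begin{align*}
|(a\delta(q))^\vee(x)|&\le c|x|^{-\frac{n-2}2},&|(a\pv q^{-1})^\vee(x)|&\le c|x|^{-\frac{n-2}2}\log|x|,\\
|(a\delta'(q))^\vee(x)|&\le c|x|^{-\frac{n-4}2},&|(a\pf q^{-2})^\vee(x)|&\le c|x|^{-\frac{n-4}2}\log|x|.
\end{align*}
\end{lemma}
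\begin{proof}
We may assume that $a$ is supported close to one half of the cone $\{q=0\}$. There $q$ is a smooth non-vanishing multiple of $s=\xi_n\mp|\xi'|$. In the coordinates $(s,\xi')$, the first line follows from \ref{F:cone} and from \eqref{eq:log} with $\gamma=(n-2)/2$. The second line follows from the first, because $\delta'(q)=(2\xi_n)^{-1}\partial_n\delta(q)$ and $\pf q^{-2}=-(2\xi_n)^{-1}\partial_n\pv q^{-1}$, and one derivative costs a factor $|x|$.
\end{proof}

\begin{proposition}\label{prop:ex_atomless}
The operator \eqref{eq:example} is atomless. If $n\ge5$, then also $\T=\{0\}$.
\end{proposition}
\begin{proof}
Choose $a\in\hold_c^\infty(\R^n\setminus\{0\})$ with $\langle\delta(q),a\rangle=1$. For a row vector $\ell\in(\R^N)^*$, put
\begin{align*}
R_1=\big(a\delta(q)\ell,\ a\delta'(q)|\xi|^{-2}\ell\,\D^4\big),\qquad R_2=\big(0,\ a\delta(q)\ell\big).
\end{align*}
The identities above show that both are annihilators. Their masses have the form $(\ell,*)$ and $(0,\ell)$, so they span $W^*$ as $\ell$ varies. By Lemma~\ref{lem:cone}, $\check R_1$ and $\check R_2$ are bounded, and Lemma~\ref{lem:dual} gives $\J=\{0\}$. If $n\ge5$, then $R_1$ and $R_2$ are tame.
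\end{proof}

\begin{proposition}\label{prop:ex_E}
The operator \eqref{eq:example} satisfies \eqref{eq:E}.
\end{proposition}
\begin{proof}
If $n\ge5$, Lemma~\ref{lem:cone} shows that
\begin{align*}
T=\phi\begin{pmatrix}\D^{-n}&0\\-|\xi|^2\D^{-n}\pv q^{-1}&\D^{4-n}\pf q^{-2}\end{pmatrix}
\end{align*}
is a tame inverse. As $\T=\{0\}$, Proposition~\ref{prop:kernel}(a) applies.

Let $n=4$. We treat the lower right entry by means of the wave operator $\Box=q(\partial)$. Its retarded and advanced fundamental solutions are $E_\pm=\delta(x_4\mp|x'|)/(4\pi|x'|)$. The Fourier transform of their mean is $-\pv q^{-1}$ off the origin. Let $K$ be $(16\pi)^{-1}$ times the indicator function of $\{|x_4|>|x'|\}$. Differentiating in polar coordinates gives $\Box K=\frac12(E_++E_-)$. Hence $q\hat K=\pv q^{-1}$ and $q^2\hat K=1$ off the origin.

For a test map $u=(u_1,u_2)$ with $\B u=(f_1,f_2)$, it follows that, off the origin,
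\begin{align*}
\hat u_1=m_1\hat f_1,\qquad\hat u_2=\hat K\hat f_2-m_2\hat f_1,\qquad\text{where }m_1=\D^{-4},\quad m_2=|\xi|^2\D^{-4}\pv q^{-1}.
\end{align*}
Both $m_i$ are homogeneous of degree $-4$, and $T_i=\phi m_i$ is tame by Lemma~\ref{lem:cone}.

We claim that $\langle T_i,1\rangle=0$. Write a unit quaternion as $\cos\theta+\omega\sin\theta$, with $\theta\in[0,\pi]$ and $\omega\in\Sp^2$ imaginary. Then $q=\cos2\theta$, and the surface measure is $\sin^2\theta\dif\theta\dif\omega$. The matrix $\D^{-4}$ is multiplication by $\cos4\theta-\omega\sin4\theta$, whose mean over $\omega$ is $\cos4\theta$. The claim follows from $\int_0^\pi\cos4\theta\sin^2\theta\dif\theta=0$ and
\begin{align*}
\pv\int_0^\pi\frac{\cos4\theta}{\cos2\theta}\sin^2\theta\dif\theta=\frac12\pv\int_0^\pi\Big(2\cos2\theta-\frac1{\cos2\theta}-\cos4\theta\Big)\dif\theta=0.
\end{align*}
By \eqref{eq:sum}, the kernels $K_{i,M}=\sum_{|j|\le M}\check T_i(2^j\cdot)$ are bounded uniformly in $M$. We have
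\begin{align*}
\check\Psi_M\star u_1=K_{1,M}\star f_1,\qquad\check\Psi_M\star u_2=\check\Psi_M\star K\star f_2-K_{2,M}\star f_1.
\end{align*}
As $K$ is bounded and $\|\check\Psi_M\|_{\lebe^1}\le c$, letting $M\to\infty$ gives \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(b)]
The operator \eqref{eq:example} is not canceling. By Propositions~\ref{prop:ex_atomless} and~\ref{prop:ex_E}, it satisfies condition (b) of Theorem~\ref{thm:main}, so all maps in $\bv^\B_{\locc}(\R^n)$ are continuous.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{BVS} P.~Bousquet and J.~Van Schaftingen, \emph{Hardy--Sobolev inequalities for vector fields and canceling linear differential operators}, Indiana Univ. Math. J. 63 (2014); arXiv:1305.4262.
\bibitem{Camus} B.~Camus, \emph{Fundamental solutions for a class of non-elliptic homogeneous differential operators}, arXiv:0704.0801.
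\bibitem{DG} L.~Diening and F.~Gmeineder, \emph{Continuity points via Riesz potentials for $\C$-elliptic operators}, arXiv:1911.07327.
\bibitem{GP} V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.
\bibitem{Guo} K.~Guo, \emph{A remark on the spectral synthesis property for hypersurfaces of $\R^n$}, Proc. Amer. Math. Soc. 121 (1994), 185--192.
\bibitem{Herz} C.~S.~Herz, \emph{Spectral synthesis for the circle}, Ann. of Math. 68 (1958), 709--712.
\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.
\bibitem{Muller} D.~M\"uller, \emph{On the spectral synthesis problem for hypersurfaces of $\R^N$}, J. Funct. Anal. 47 (1982).
\bibitem{PVS} A.~C.~Ponce and J.~Van Schaftingen, \emph{The continuity of functions with $N$-th derivative measure}, Houston J. Math. 33 (2007).
\bibitem{R} B.~Rai\c{t}\u{a}, \emph{Critical $\lebe^p$-differentiability of $\bv^{\mathbb A}$-maps and canceling operators}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1712.01251.
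\bibitem{Rcr} B.~Rai\c{t}\u{a}, \emph{$\lebe^1$-estimates for constant rank operators}, arXiv:1811.10057.
\bibitem{RS} B.~Rai\c{t}\u{a} and A.~Skorobogatova, \emph{Continuity and canceling operators of order $n$ on $\R^n$}, arXiv:1903.03574.
\bibitem{Schwartz} L.~Schwartz, \emph{Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non compacts}, C. R. Acad. Sci. Paris 227 (1948), 424--426.
\bibitem{SSS} A.~Seeger, C.~D.~Sogge, and E.~M.~Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991), 231--251.
\bibitem{Stein} E.~M.~Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.
\bibitem{St1} D.~Stolyarov, \emph{Bilinear embedding theorems for differential operators in $\R^2$}, arXiv:1406.2009.
\bibitem{St2} D.~Stolyarov, \emph{Weakly canceling operators and singular integrals}, arXiv:2006.11617.
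\bibitem{St3} D.~Stolyarov, \emph{Anisotropic Bourgain--Brezis inequalities}, arXiv:2608.21135.
\bibitem{VS} J.~Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. 15 (2013), 877--921.
\bibitem{Wagner} P.~Wagner, \emph{A fundamental solution of N.~Zeilon's operator}, Math. Scand. 86 (2000).
\end{thebibliography}
\end{document}
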